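\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[most]{tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\tS}{\widetilde{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\question}[1]{\begin{tcolorbox}[colback=gray!10!white,colframe=black!75!black]\centering #1\end{tcolorbox}}

\title{Four Leaves, One Root:\\ Panel Regression When the Source of Randomness Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

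\begin{document}
\maketitle

\begin{abstract}
Inference in a panel begins with two choices: whether the outcomes or the treatments are random, and whether they are independent across units or across time. These choices ordinarily determine the procedure. We show that neither has to be made when the effect is constant and the treatment matrix is not of low rank. Suppose that one of the two matrices has a mean of rank at most $r$ and is independent in one direction. The other matrix, the strength of the latent factors, and the dependence in the remaining direction are unrestricted. In all four cases, the effect is a multiple root of the expectation of one observable polynomial. The median root of that polynomial has an error of order $r\log(NT)$ oracle cluster-robust standard errors, under second moments and a non-collinearity condition. This is minimax up to the logarithm. With fourth moments and bounded heterogeneity, a single data-driven confidence interval is valid in finite samples under all four sources of randomness.
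\end{abstract}

\section{Introduction}

Bertrand, Duflo, and Mullainathan (2004) assigned fictitious laws to U.S.\ states and asked how often a standard panel regression would declare them effective. At the $5\%$ level, the answer was as high as $45\%$. The usual remedy, clustering by state, treats the states as independent. A researcher who worries about spatial shocks may prefer to rely on independence across years. Another may hold all outcomes fixed and locate the randomness in who is treated. A fourth may locate it in when treatment occurs.

Shen, Ding, Sekhon, and Yu (2023) showed what is at stake in this choice. They proved that horizontal (\textsf{HZ}) regression on lagged outcomes and vertical (\textsf{VT}) regression on control units often produce the same number. They then showed that model-based and design-based randomness, over units or over time, attach different estimands to that number, and that an interval built for one can fail for another. Their advice is to decide carefully where the randomness comes from. Subject knowledge often cannot settle the matter, which leads to two questions.

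\question{{\bf Q1:} ``Can one estimator recover the causal effect at nearly the oracle rate under every source of randomness?''\\
{\bf Q2:} ``Can one short confidence interval cover it under every source?''}

\noindent{\bf Contribution.}
We answer both questions affirmatively for a constant effect $\beta$, allowing confounding by latent factors of any strength. Let $Y$ and $X$ be the $N\times T$ matrices of outcomes and treatments. Our estimator is the median of the real parts of the roots of
\begin{equation}\label{eq:p}
p_k(b)=\sum_{|I|=|J|=k}\det X_{IJ}\,\det (Y-bX)_{IJ}.
\end{equation}
Its only input is the degree $k$. It estimates no factors, propensities, or covariances. Theorem~\ref{thm:root} shows that $p_k$ gives exact moment conditions under all four sources. Theorem~\ref{thm:main}, the main result, bounds the estimation error in finite samples at the cluster-robust scale. In regular designs the rate is $\log(NT)/\sqrt{NT}$, even when $N$ and $T$ have very different orders. Theorem~\ref{thm:multi} treats several regressors, and Theorem~\ref{thm:ci} gives the interval.

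The results have limits. We lose a logarithmic factor, and our constants are far too large for small panels. We also need the treatment to vary beyond a low-rank pattern. This excludes the single treated block studied by Shen et al., where $\beta$ is not identified without further assumptions (Proposition~\ref{prop:lower}).

\smallskip\noindent{\bf Organization.}
Section~\ref{sec:frame} describes the four sources and earlier work. Sections~\ref{sec:est} and~\ref{sec:inf} address Q1 and Q2. Section~\ref{sec:ill} works through three designs, and Section~\ref{sec:con} concludes. The appendices contain the proofs.

\smallskip\noindent{\bf Notation.}
A matrix $A$ has singular values $s_1(A)\ge s_2(A)\ge\cdots$, operator norm $\|A\|$, and Frobenius norm $\|A\|_F$. Its submatrix with rows $I$ and columns $J$ is $A_{IJ}$, and $A_I$ consists of the rows $I$. We write
\[
\En_m(A)=\sum_{a>m}s_a(A)^2=\min_{\rank C\le m}\|A-C\|_F^2 ,
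\]
so that $\En_{m+m'}(A+C)^{1/2}\le\En_m(A)^{1/2}+\En_{m'}(C)^{1/2}$. For square $A$, let $e_k(A)$ be the sum of its principal $k\times k$ minors, with $e_0=1$. The symbol $\preceq$ is the positive semidefinite order.

\section{The Panel Data Framework}\label{sec:frame}

We observe $N\ge2$ units over $T\ge2$ periods. The treatment $X_{it}$ may be binary or continuous. Let $U=[Y_{it}(0)]$ collect the untreated potential outcomes.

\begin{assumption}\label{a:effect}
$Y=\beta X+U$ for an unknown $\beta\in\mathbb R$.
\end{assumption}

\subsection{Four Sources of Randomness}

A source of randomness specifies a random matrix $R$ and a matrix $F$ that is held fixed. Table~\ref{tab:src} lists the possibilities. We write $n$ and $n'$ for the numbers of rows and columns of $R$.

\begin{table}[h]
\centering
\caption{The four sources of randomness.}\label{tab:src}
\begin{tabular}{lcc}
\toprule
 & Independent across units & Independent across time\\
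\midrule
Outcome sources (model-based) & $(R,F)=(U,X)$ & $(R,F)=(U',X')$\\
Assignment sources (design-based) & $(R,F)=(X,U)$ & $(R,F)=(X',U')$\\
\bottomrule
\end{tabular}
\end{table}

\begin{assumption}\label{a:source}
For at least one pair $(R,F)$ in Table~\ref{tab:src}, the following holds conditionally on $F$ and any latent variables. The rows $R_1,\dots,R_n$ are independent, the mean $M=\Ex R$ has rank at most $r$, where $r\ge1$, and $\Cov(R_i)\preceq\Sigma$ for every $i$.
\end{assumption}

All probabilities below are conditional in this sense. The researcher knows neither $M$, nor $\Sigma$, nor which pair satisfies the assumption.

An outcome source is an interactive fixed effects model. The factors $M$ may be strong, weak, or absent, and they may be related to $X$ in any way. Errors may be arbitrarily dependent within a row of $R$. An assignment source places no model on the outcomes. For example, each unit may belong to one of $r$ unobserved types, with its whole treatment path drawn from an unknown law that depends on the type.

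\subsection{What Is Known}

Under an outcome source, least squares with interactive effects is $\sqrt{NT}$-consistent when the factors are strong, the errors are weakly dependent, and $N$ and $T$ are comparable (Bai, 2009; Moon and Weidner, 2015). Quasi-differencing allows general serial correlation for fixed $T$, given rank conditions on the factors (Ahn, Lee, and Schmidt, 2013). Zhu (2019) allows weak factors with independent homoskedastic errors. The closest result is that of Armstrong, Weidner, and Zeleneev (2025). They allow weak factors and obtain the rate $1/\min\{N,T\}$ with bias-aware intervals, provided the error matrix has operator norm of order $\sqrt{\max\{N,T\}}$. Strong serial or spatial correlation violates that condition.

Several procedures tolerate more than one model. Arkhangelsky and Imbens (2022) and Arkhangelsky, Imbens, Lei, and Luo (2024) combine an additive outcome model with an assignment model across units. Abadie, Agarwal, Dwivedi, and Shah (2024) complete both the outcome and the propensity matrix and obtain a product-of-errors bound. Imbens and Viviano (2023) allow high-dimensional confounding over units or over time in a block design. Several of these papers accommodate heterogeneous effects, which we do not. We know of no earlier procedure that is valid under all four sources. Nor do we know of a near-parametric rate under an assignment source with unknown low-rank propensities and arbitrary outcomes.

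Our argument borrows several ideas. Minors have long been used to eliminate factors; see Jochmans (2017) for $2\times2$ moment conditions and Bai and Mones (2025) for identification. Marcus, Spielman, and Srivastava (2015) exploit the fact that determinants are affine in rank-one updates. Basak and Zeitouni (2020) and Bordenave, Chafa\"i, and Garc\'ia-Zelada (2022) locate eigenvalues through second moments of characteristic polynomials. Chen, Cheng, and Fan (2021) show that non-symmetric eigenvalues resist noise better than singular values do.

\section{Point Estimation}\label{sec:est}

\question{{\bf Q1:} ``Can one estimator recover the causal effect at nearly the oracle rate under every source of randomness?''}

\subsection{A Polynomial Shared by \textsf{HZ} and \textsf{VT} Regression}

Fix $1\le k\le\min\{N,T\}$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
p_k(b)=e_k\big(X'(Y-bX)\big)=e_k\big((Y-bX)X'\big).
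\end{equation}
The first expression uses cross products between periods, as \textsf{HZ} regression does. The second uses cross products between units, as \textsf{VT} regression does. Either one computes $p_k$ from $k+1$ characteristic polynomials by interpolation. The root of $p_1$ is pooled least squares.

There is a more direct link with Shen et al. Let $Z=Y-bX$, take a cell $(i,t)\in I\times J$, and put $I_0=I\setminus\{i\}$ and $J_0=J\setminus\{t\}$. If $Z_{I_0J_0}$ is invertible, then
\[
\det Z_{IJ}=\pm\det Z_{I_0J_0}\cdot\big(Z_{it}-Z_{iJ_0}Z_{I_0J_0}^{-1}Z_{I_0t}\big).
\]
The last factor is the prediction error common to \textsf{HZ} and \textsf{VT} least squares with donors $I_0$ and periods $J_0$. Thus $p_k$ is a weighted sum of these errors over all subpanels.

A determinant is linear in each row and in each column. Under Assumption~\ref{a:source}, the expectation of a minor of $R$ is therefore the corresponding minor of $M$, which vanishes beyond order $r$. Formula \eqref{eq:p} pairs minors of $X$ with minors of $U$, so it does not matter which of the two is random. More is true.

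\begin{theorem}\label{thm:root}
Under Assumptions~\ref{a:effect}--\ref{a:source}, for every $k>r$, the polynomial $b\mapsto\Ex\,p_k(b)$ is divisible by $(b-\beta)^{k-r}$.
\end{theorem}

\subsection{The Median Root}

Theorem~\ref{thm:root} says that confounding can displace at most $r$ of the $k$ roots of $\Ex\,p_k$. This suggests a majority vote. Let
\[
\htau=\En_{k-1}(X).
\]
If $\htau>0$, then $p_k$ has degree $k$, with complex roots $b_1,\dots,b_k$, and we set
\[
\hb=\operatorname{median}\{\operatorname{Re}b_1,\dots,\operatorname{Re}b_k\}.
\]
If $\htau=0$, we set $\hb=0$ and read the bounds below as infinite.

Two scales govern the error. Fix an integer $m\ge r$, which enters only the analysis. Let $\rho,\tau>0$ be any nonrandom numbers such that
\begin{equation}\label{eq:scales}
\rho^2\ge\En_m(F\Sigma^{1/2}),\qquad
\tau\ge\begin{cases}\En_m(X)&\text{under an outcome source},\\ n\,\En_m(\Sigma^{1/2})&\text{under an assignment source}.\end{cases}
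\end{equation}
To interpret them, suppose every row of $R$ has covariance $\Sigma$, and consider an oracle who knows $M$ and the source. Under an outcome source the oracle regresses $Y-M$ on $X$ (transposing $M$ if needed). Its cluster-robust standard error is $\tr(F\Sigma F')^{1/2}/\|X\|_F^2$. Under an assignment source it uses the centered treatment as an instrument, with first-order standard error $\tr(F\Sigma F')^{1/2}/(n\tr\Sigma)$. In both cases $\rho/\tau$ is this standard error with the $m$ leading components of the numerator and denominator removed.

The leading components and the confounder enter only through
\begin{equation}\label{eq:B}
B=1+k\max\Big\{1,\ \frac{\|F\tS F'\|}{\rho^2},\ \frac{\gamma}{\tau}\Big\},\qquad \tS=\Sigma+M'M,
\end{equation}
where $\gamma=\|X\|^2$ under an outcome source and $\gamma=n\|\tS\|$ under an assignment source.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:effect}--\ref{a:source} hold, and let $\alpha\in(0,1)$. Under each of the four sources, with probability at least $1-\alpha$,
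\[
|\hb-\beta|\ \le\ 4k\,\Big(\frac{B^{9m}}{\alpha}\Big)^{2/k}\Big(\frac{\tau}{\htau}\Big)^{2}\,\frac{\rho}{\tau}.
\]
\end{theorem}

The theorem needs no symmetry, no moments beyond the second, and no lower bound on any factor or variance. The ratio $\tau/\htau$ measures collinearity. It is bounded when the variation in $X$ is spread over many more than $k$ directions. The exponent $2/k$ makes $B$ harmless once $k$ is logarithmic.

\begin{cor}\label{cor:rate}
Suppose also that $\|F\|^2,\|M\|^2,\|\Sigma\|\le\Lambda$ for some $\Lambda\ge NT$, and take $\rho,\tau\ge1$. If $k\ge72m\log\Lambda+2\log(1/\alpha)$, then with probability at least $1-\alpha$,
\[
|\hb-\beta|\le 11\,k\,\rho\,\tau/\htau^2 .
\]
In particular, let $m$ be fixed, let $\Lambda$ be polynomial in $NT$, and take $k=\lceil74m\log\Lambda\rceil$. If $\rho^2$ and $\tau$ are $O(NT)$ and $1/\htau=O_P(1/(NT))$, then
\[
\hb-\beta=O_P\big(\log(NT)/\sqrt{NT}\big).
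\]
\end{cor}

Knowing the source would improve the worst-case bound by at most a factor of order $k(\tau/\htau)^2$. The following two-point argument shows this.

\begin{prop}\label{prop:lower}
Fix $X$ with $\tau=\En_{2r}(X)>0$, and fix $\rho>0$. There are two models with i.i.d.\ Gaussian errors that satisfy Assumptions~\ref{a:effect}--\ref{a:source} and \eqref{eq:scales} with $m=2r$, have $B\le1+k(1+\|X\|^2/\tau)^2$, and have the following property. Every estimator errs by at least $\rho/(2\tau)$ with probability at least $1/4$ in one of them. If $\rank X\le2r$, then $\beta$ is not identified under an outcome source.
\end{prop}

\subsection{Several Regressors}

Covariates, leads, and lags of the treatment lead to the model $Y=\sum_{l\le d}\beta_lX_l+U$. For $v\in\mathbb R^d$, write $X_v=\sum_lv_lX_l$. For a unit vector $v$, let $\mu(b,v)$ be the median of the real parts of the roots of
\[
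x\mapsto e_k\big((Y-X_b-xX_v)X_v'\big).
\]
Following the projection idea of Maronna and Yohai (1993), let $\hb$ minimize $\max_{\|v\|=1}|\mu(b,v)|$ over $b\in\mathbb R^d$. Put $\htau=\min_{\|v\|=1}\En_{k-1}(X_v)$.

\begin{theorem}\label{thm:multi}
Suppose one source satisfies Assumption~\ref{a:source} for $(X_v,U)$ for every unit vector $v$, where an outcome source conditions on all of $X_1,\dots,X_d$. Let $\rho$ and $\tau$ satisfy \eqref{eq:scales} for every $v$, and let $B$ bound \eqref{eq:B} for every $v$. Then with probability at least $1-\alpha$,
\[
\|\hb-\beta\|_2\le 8k\,\big((2k+1)^{d-1}B^{9m}/\alpha\big)^{2/k}\rho\,\tau/\htau^2 .
\]
\end{theorem}

\section{Inference}\label{sec:inf}

\question{{\bf Q2:} ``Can one short confidence interval cover it under every source?''}

\subsection{Confidence Intervals}

We return to one regressor. Theorem~\ref{thm:main} becomes an interval once we have observable upper bounds on $\rho$ and $\tau$. Sample variation can bound population variation only if the latter is not carried by rare events, so we add a moment condition.

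\begin{assumption}\label{a:reg}
For the source in Assumption~\ref{a:source} and constants $h,\kappa\ge1$ and $\Lambda\ge NT$:
\begin{enumerate}
\item[(i)] $\Sigma\preceq (h/n)\sum_i\Cov(R_i)$;
\item[(ii)] $\Ex\langle v,R_i-M_i\rangle^4\le\kappa\,(v'\Sigma v)^2$ for all $i$ and $v$;
\item[(iii)] $\|F\|^2,\|M\|^2,\|\Sigma\|\le\Lambda$.
\end{enumerate}
The numbers $r$, $h$, and $\Lambda$ are known.
\end{assumption}

One may take $h=1$ when the rows share a covariance matrix, whatever that matrix is. The constant $\kappa$ need not be known, and $\Lambda$ may be very crude. Define
\begin{align*}
\hrho(b)^2&=1+8h\Big\{\frac{\En_{2r}\big((Y-bX)X'\big)}{N}+\frac{\En_{2r}\big(X'(Y-bX)\big)}{T}\Big\},\\
w&=4k\,\big(\Lambda^{216r}/\alpha\big)^{2/k}\,\frac{1+8h\,\En_{2r}(X)}{\htau^2}.
\end{align*}
The two terms in braces serve the unit sources and the time sources. Each serves the outcome version and the assignment version at once. Let $\mathcal C$ be the smallest interval containing
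\[
\mathcal C_0=\{b:\ |b-\hb|\le w\,\hrho(b)\},
\]
with $\mathcal C_0=\mathbb R$ if $\htau=0$.

\begin{theorem}\label{thm:ci}
Let Assumptions~\ref{a:effect}--\ref{a:reg} hold. Under each of the four sources:

(i) \emph{[Coverage]} $\Pb(\beta\in\mathcal C_0)\ge1-\alpha-2n^{6r}\exp\{-n/(32h^2\kappa)\}$.

(ii) \emph{[Length]} Let $\zeta=\{8h(1/N+1/T)\}^{1/2}\En_r(X)$. If $\beta\in\mathcal C_0$ and $w\zeta\le1/2$, then $\mathcal C$ has length at most $6w\bar\rho$, where $\bar\rho$ is a random variable with
\[
\Ex\,\bar\rho^{\,2}\le1+8h\big\{\tr(F\Sigma F')+\|F\|_F^2\tr(\Sigma)/n'\big\}.
\]
\end{theorem}

The two terms in the last display are the cluster-robust and the homoskedastic variance of the score. Suppose that both are $O(NT)$, that $r,h,\kappa$ are bounded, and that $\En_r(X)$ and $\htau$ are of order $NT$. Let $\Lambda$ be polynomial in $NT$, and take $k$ of order $\log(NT)$. If $\min\{N,T\}/\log^2(NT)\to\infty$, then $w\zeta\to0$. The interval then has asymptotic coverage at least $1-\alpha$ and, on the coverage event, length $O_P(\log(NT)/\sqrt{NT})$.

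\subsection{Discussion}

\begin{remark}[Approximate factor structure]\label{rem:approx}
Exact low rank is not needed for Theorem~\ref{thm:main}. Let $M=\sum_as_au_av_a'$ be the singular value decomposition of an arbitrary mean, and let $\nu=\sum_{a>r}s_a$. The theorem holds if, in \eqref{eq:scales} and \eqref{eq:B}, we replace $M$ by its first $r$ terms and $\Sigma$ by $\Sigma+\nu\sum_{a>r}s_av_av_a'$. This adds at most $\nu\|F\|$ to $\rho$.
\end{remark}

\begin{remark}[Dependence in both directions]\label{rem:two}
Under an outcome source, Theorems~\ref{thm:root} and~\ref{thm:main} also hold when $R=M+A\Xi$. Here $A$ is any fixed matrix with $\|A\|\le1$, and $\Xi$ has independent mean-zero rows with covariances at most $\Sigma$. This allows linear-process dependence in one direction together with arbitrary dependence in the other.
\end{remark}

\begin{remark}[Heterogeneous effects]
Whatever the pattern of effects, checking whether $0\in\mathcal C_0$ tests the sharp null of no effect, with the level given by Theorem~\ref{thm:ci}. We make no claim about averages of arbitrary heterogeneous effects.
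\end{remark}

\begin{remark}[The logarithm]
With weakly dependent errors and $N\asymp T$, the rate of Armstrong, Weidner, and Zeleneev (2025) is better than ours by a logarithm. Ours is better once $\max\{N,T\}/\min\{N,T\}$ grows faster than $\log^2(NT)$, and it persists under strong dependence and under assignment sources. We do not know whether the logarithm can be removed under Assumption~\ref{a:source} alone.
\end{remark}

\section{Illustrations}\label{sec:ill}

We evaluate Corollary~\ref{cor:rate} in three designs. Throughout, $r$ is fixed, $m=r$, $\Lambda$ is polynomial in $NT$, and $\min\{N,T\}/\log(NT)\to\infty$.

\smallskip\noindent{\bf Persistent errors.}
Let $X=P+V$, where $\rank P\le r$ and $V$ has bounded i.i.d.\ entries with mean zero and variance one. Given $X$, let the units' errors be independent with an arbitrary common correlation matrix $\Sigma$. The error matrix may then have operator norm of order $\sqrt{NT}$. We have $\En_r(X\Sigma^{1/2})\le\tr(V\Sigma V')$, whose mean is $NT$. Also $\En_r(X)\le\|V\|_F^2$, and $\htau\ge\|V\|_F^2-(k+r)\|V\|^2\ge NT/2$ with probability tending to one. The rate is $\log(NT)/\sqrt{NT}$.

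\smallskip\noindent{\bf No outcome model.}
Let $U$ be any matrix with entries in $[-1,1]$. Units belong to $r$ hidden types, and each unit switches treatment on and off according to an unknown process for its type. Suppose these processes have covariance matrices of bounded operator norm and $\htau$ is of order $NT$. Then $\rho^2$ and $\tau$ are $O(NT)$, and the same estimator has the same rate. The conclusion also holds with the roles of units and periods exchanged.

\smallskip\noindent{\bf Staggered adoption.}
Let $N=T$, and let unit $i$ adopt at date $i$. The singular values of $X$ are $\{2\sin((2a-1)\pi/(4N+2))\}^{-1}$ for $a\le N$, so $\En_j(X)\asymp N^2/j$ for $1\le j\le N/2$. Under either outcome source with $\|\Sigma\|\le1$, the error is $O_P(\log^3N/N)$. Proposition~\ref{prop:lower} gives a lower bound of order $1/N$.

\section{Conclusion}\label{sec:con}

The source of randomness matters for linear summaries of a panel because each source controls a different set of linear combinations. Minors are linear in rows and in columns at once, and they annihilate low-rank means. Pairing the minors of the treatments with those of the outcomes gives one polynomial that is centered at the causal effect under all four sources. Its median root is nearly minimax, and one interval around that root is valid under each of them. Constants small enough for routine use, and an analogue for heterogeneous effects, remain open.

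\appendix

\section{Proofs for Point Estimation}

Transposing $X$ and $Y$ leaves $p_k$, $\hb$, $\htau$, and $\mathcal C_0$ unchanged. It therefore suffices to treat the two unit sources, for which $n=N$. Put $\delta=\beta-b$ and write
\begin{equation}\label{eq:Q}
p_k(b)=e_k\big((U+\delta X)X'\big)=\sum_{j=0}^kc_j\,\delta^{k-j},\qquad c_0=e_k(XX').
\end{equation}

For positive semidefinite $A$, let $\sigma_\ell(A)$ be the sum of its eigenvalues after the $\ell$ largest. This equals the minimum of $\tr(QA)$ over orthogonal projections $Q$ of corank at most $\ell$. Hence $\sigma_{\ell+\ell'}(A+A_1)\le\sigma_\ell(A)+\sigma_{\ell'}(A_1)$. Since $m\ge r$, it follows from \eqref{eq:scales} that
\begin{equation}\label{eq:tails}
\sigma_{2m}(F\tS F')\le\rho^2,\qquad\text{and, under an assignment source,}\qquad\sigma_{2m}(\tS)\le\tau/n.
\end{equation}
We also use that $e_j$ is increasing on positive semidefinite matrices.

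\smallskip\noindent{\bf Helper lemmas.}
The first three lemmas are general. The fourth is the main estimate.

\begin{lemma}[Gaussian comparison]\label{lem:gauss}
Let $R$ have independent rows with covariances at most $\Sigma$, and a mean $M$ of rank at most $r$. Let $G$ have the same size, with independent $\mathcal N(0,\tS)$ rows, where $\tS=\Sigma+M'M$. If $f$ is a linear combination of $j\times j$ minors, then $\Ex f(R)^2\le2^r\,\Ex f(G)^2$. Moreover,
\begin{equation}\label{eq:gmom}
\Ex[\det G_{IJ}\det G_{I_1J_1}]=\mathbf 1\{I=I_1\}\,j!\det\tS_{JJ_1},
\qquad
\Ex\, e_j(AG')^2=j!\,e_j(A\tS A')
\end{equation}
for every fixed $A$ of the same size as $G$.
\end{lemma}

\begin{proof}
For fixed $Z$ and $z$, the map $a\mapsto f(Z+az')$ is affine, say $f_0+f_1'a$. If $\|a\|\le1$ and $g$ is standard Gaussian, then
\begin{equation}\label{eq:swap}
(f_0+f_1'a)^2\le2(f_0^2+\|f_1\|^2)=2\,\Ex(f_0+f_1'g)^2 .
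\end{equation}
Write $M=\sum_{l\le r}a_lz_l'$ with orthonormal $a_l$. Replace the $a_l$, one at a time, by independent standard Gaussian vectors. This costs a factor $2^r$. The resulting matrix has independent mean-zero rows with covariances at most $\Sigma+\sum_lz_lz_l'=\tS$. Since $f$ is affine in each row, replacing a row by an independent $\mathcal N(0,\tS)$ vector cannot decrease $\Ex f^2$.

If $I\ne I_1$, some row enters the product in \eqref{eq:gmom} linearly, so the mean is zero. If $I=I_1$, expand both determinants over permutations to get the first identity. The second follows from $e_j(AG')=\sum_{I,J}\det A_{IJ}\det G_{IJ}$ and Cauchy--Binet.
\end{proof}

\begin{lemma}[Symmetric functions]\label{lem:sym}
Let $A$ and $A_1$ be positive semidefinite.
\begin{enumerate}
\item[(i)] If $\sigma_\ell(A)\le v$ and $1+k\|A\|/v\le B$, then $j!\,e_j(A)\le B^\ell v^j$ for all $j\le k$.
\item[(ii)] $e_j(A+A_1)\le\sum_{l\le j}e_{j-l}(A)\,e_l(A_1)$.
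\item[(iii)] $e_l(CAC')\le e_l(A)\,e_l(CC')$ for every conformable $C$.
\item[(iv)] $k!\,e_k(XX')\ge\htau^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be the diagonal matrix of the $\ell$ largest eigenvalues. The $s$th symmetric function of the remaining eigenvalues is at most $v^s/s!$. Thus
\[
j!\,e_j(A)\le\sum_{l\le j}\frac{j!}{(j-l)!}\,e_l(D)\,v^{j-l}\le v^j\det(I+kD/v)\le B^\ell v^j .
\]
(ii) With $C=[A^{1/2},A_1^{1/2}]$ we have $e_j(A+A_1)=e_j(C'C)$. Apply Fischer's inequality to each principal minor of $C'C$.

(iii) In terms of compound matrices, the left side is $\tr\{\wedge^lA\cdot\wedge^l(C'C)\}$. Both factors are positive semidefinite, so this is at most the product of their traces.

(iv) Let $\lambda_a$ be the eigenvalues of $XX'$. For $l\le k$,
\[
l\,e_l(XX')=\sum_{|J|=l-1}\Big(\prod_{a\in J}\lambda_a\Big)\sum_{a\notin J}\lambda_a\ \ge\ e_{l-1}(XX')\,\htau .\qedhere
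\]
\end{proof}

\begin{lemma}[Median root]\label{lem:med}
Let $c_0\ne0$ and $\eta,K>0$. If $\sum_{j\le k}|c_j|\eta^{k-j}\le K^k|c_0|\eta^k$, then the median of the real parts of the roots of $\sum_jc_j\delta^{k-j}$ is at most $K^2\eta$ in absolute value.
\end{lemma}

\begin{proof}
The hypothesis forces $K\ge1$. Let $\delta_1,\dots,\delta_k$ be the roots. By Jensen's formula, $|c_0|\prod_a\max\{\eta,|\delta_a|\}$ is the geometric mean of the modulus of the polynomial on the circle $|\delta|=\eta$. Hence $\prod_a\max\{1,|\delta_a|/\eta\}\le K^k$. If the conclusion failed, at least $k/2$ roots would have modulus above $K^2\eta$, and the product would exceed $K^k$.
\end{proof}

\begin{lemma}[Coefficients]\label{lem:coef}
Under Assumptions~\ref{a:effect}--\ref{a:source}, $\Ex c_j=0$ for $j>r$. For $0\le j\le k$ and $q=k-j$,
\[
\Ex|c_j|\le2^{k+r/2}\,B^{6m}\,\rho^j\,\frac{\tau^q}{q!}.
\]
\end{lemma}

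\begin{proof}
(i) [Outcome source] By Laplace expansion in \eqref{eq:p}, $c_j$ is a linear combination of $j\times j$ minors of $U$, with coefficients that depend only on $X$. Independence of the rows gives $\Ex\det U_{IJ}=\det M_{IJ}$, which vanishes for $j>r$.

By Lemma~\ref{lem:gauss}, we may replace $U$ by $G$ in $\Ex c_j^2$ at the cost of a factor $2^r$. The polynomial \eqref{eq:Q} is unchanged when $X$ and $G$ are multiplied by the same orthogonal matrices on the left and right. Such a change keeps the rows of $G$ i.i.d.\ Gaussian and preserves the eigenvalues of $X\tS X'$. We may therefore assume that $X$ is diagonal with entries $s_a$. Writing $s_J=\prod_{a\in J}s_a$, we get
\[
c_j=\sum_{|J|=j}\omega_J\,s_J\det G_{JJ},\qquad
\omega_J=\sum_{|H|=q,\ H\cap J=\emptyset}s_H^2\ \le\ e_q(XX').
\]
By \eqref{eq:gmom}, the terms are orthogonal. Hence, for the original $U$,
\[
\Ex c_j^2\le2^r\,e_q(XX')^2\;j!\,e_j(X\tS X').
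\]
Lemma~\ref{lem:sym}(i) and \eqref{eq:tails} give $j!\,e_j(X\tS X')\le B^{2m}\rho^{2j}$ and $e_q(XX')\le B^m\tau^q/q!$. The claim follows.

\smallskip
(ii) [Assignment source] Now $c_j$ is quadratic in some rows of the random matrix $X$, so we condition on those rows. For a set $H$ of $q$ units, let $\Pi_H$ be the orthogonal projection onto the row space of $X_H$. The subscript $-H$ deletes the rows in $H$.

Expand each principal minor $\det\{(U_I+\delta X_I)X_I'\}$ by rows. The term that takes the rows $H\subset I$ from $\delta X$, and the rows $S=I\setminus H$ from $U$, is $\delta^q$ times
\[
\det\begin{pmatrix}X_HX_H'&X_HX_S'\\U_SX_H'&U_SX_S'\end{pmatrix}
=\det(X_HX_H')\,\det\{U_S(I-\Pi_H)X_S'\}.
\]
Both sides vanish if $X_H$ has dependent rows. Summing over $S$ gives a mixture of the kind used in volume sampling (Deshpande et al., 2006):
\begin{equation}\label{eq:vol}
c_j=\sum_{|H|=q}\det(X_HX_H')\,f_H,\qquad f_H=e_j\big(U_{-H}(I-\Pi_H)X_{-H}'\big).
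\end{equation}
Given $X_H$, the factor $f_H$ is a linear combination of $j\times j$ minors of $X_{-H}$. Its conditional mean is therefore zero for $j>r$. The bound below supplies integrability, so $\Ex c_j=0$ for $j>r$.

\emph{Step 1: the conditional second moment.} Write $\Pi=\Pi_H$, and put $\omega=\tau/n$ and $y=\omega/\rho^2$. Apply Lemma~\ref{lem:gauss} to $X_{-H}$, and use $M_{-H}'M_{-H}\preceq M'M$. This gives
\[
\Ex[f_H^2\mid X_H]\le2^r\,j!\,e_j\big(U(I-\Pi)\tS(I-\Pi)U'\big).
\]
We have $(I-\Pi)\tS(I-\Pi)\preceq2\tS+2\Pi\tS\Pi$. Parts (ii), (iii), and (i) of Lemma~\ref{lem:sym}, together with \eqref{eq:tails}, now yield
\begin{align*}
\Ex[f_H^2\mid X_H]
&\le2^{r+j}\sum_{l\le j}\binom jl\big\{(j-l)!\,e_{j-l}(U\tS U')\big\}\big\{l!\,e_l(\tS)\big\}\,e_l(U\Pi U')\\
&\le2^{r+j}B^{4m}\rho^{2j}\sum_{l\le j}\binom jl y^l\,e_l(U\Pi U')\\
&\le2^r4^jB^{4m}\rho^{2j}\det(I+yU\Pi U').
\end{align*}
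The last determinant is at least one, so
\begin{equation}\label{eq:fH}
\Ex[\,|f_H|\mid X_H]\le2^{j+r/2}B^{2m}\rho^j\det(I+yU\Pi U').
\end{equation}

\emph{Step 2: averaging over $X_H$.} Let $W=I+yU'U$. If $X_H$ has full row rank, write $X_H=CO'$, where $C$ is square and $O$ has orthonormal columns. Then $\Pi=OO'$, and
\[
\det(X_HX_H')\det(I+yU\Pi U')=\det(C)^2\det(O'WO)=\det(X_HWX_H').
\]
The outer terms are both zero otherwise. The right side is a positive semidefinite quadratic form in each row of $X_H$. These rows are independent, with second moment matrices at most $\tS$. Replacing them by $\mathcal N(0,\tS)$ rows and using \eqref{eq:gmom}, we obtain
\[
\Ex\det(X_HWX_H')\le q!\,e_q\big(W^{1/2}\tS W^{1/2}\big)=q!\,e_q\big(\tS+y\tS^{1/2}U'U\tS^{1/2}\big).
\]
Call the last matrix $A$. By \eqref{eq:tails}, $\sigma_{4m}(A)\le\omega+y\rho^2=2\omega$. By \eqref{eq:B}, $1+k\|A\|/(2\omega)\le B$. Lemma~\ref{lem:sym}(i) therefore bounds the expectation by $B^{4m}(2\omega)^q$.

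There are at most $n^q/q!$ sets $H$. Combining this with \eqref{eq:vol} and \eqref{eq:fH} gives
\[
\Ex|c_j|\le2^{j+r/2}B^{6m}\rho^j\,\frac{(2\tau)^q}{q!}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:root}}
By Lemma~\ref{lem:coef}, only the terms with $j\le r$ survive in the expectation of \eqref{eq:Q}. Each is divisible by $\delta^{k-r}$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}}
Let $\eta=k\rho/\tau$. By Lemma~\ref{lem:coef},
\[
\Ex\sum_j|c_j|\eta^{k-j}\le2^{k+r/2}B^{6m}\rho^k\sum_{q\le k}\frac{k^q}{q!}\le(2e)^k\,2^{r/2}B^{6m}\rho^k .
\]
By Markov's inequality, the sum is at most $1/\alpha$ times this bound with probability at least $1-\alpha$. Lemma~\ref{lem:sym}(iv) and $k!\le e\sqrt k\,(k/e)^k$ give
\[
c_0\eta^k\ge\frac{e^k\rho^k}{e\sqrt k}\Big(\frac{\htau}{\tau}\Big)^k .
\]
Since $B\ge1+k$ and $m\ge r\ge1$, we have $B^{3m}\ge(1+k)^22^m\ge4k\,2^m$. Hence
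\begin{equation}\label{eq:slack}
\sqrt e\cdot e\sqrt k\,2^{r/2}\le B^{3m}.
\end{equation}
The spare factor $\sqrt e$ is used only for Remark~\ref{rem:approx}. On the event above, if $\htau>0$, Lemma~\ref{lem:med} applies with $K=2(B^{9m}/\alpha)^{1/k}\tau/\htau$. The roots of \eqref{eq:Q} in $\delta$ are $\beta-b_a$, so $|\hb-\beta|\le K^2\eta$. This is the theorem.

Under the conditions of the corollary, $\|F\tS F'\|$ and $\gamma$ are at most $2\Lambda^2$, and $k\le\Lambda$. Thus
\begin{equation}\label{eq:BL}
B\le1+2\Lambda^3\le\Lambda^4 .
\end{equation}
The condition on $k$ gives $(B^{9m}/\alpha)^{2/k}\le e$, and $4e<11$. For the last claim, take $\alpha=1/\Lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}
Write the best rank-$2r$ approximation of $X$ as $L_0-L_1$, where each $L_l$ has rank at most $r$ and norm at most $\|X\|$. Let $\delta=\rho/\tau$ and $\Sigma=(\rho^2/\tau)I$, so that $\En_{2r}(X\Sigma^{1/2})=\rho^2$. Take Gaussian errors with $(\beta,M)=(0,\delta L_0)$ or $(\beta,M)=(\delta,\delta L_1)$. In both models
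\[
\|X\tS X'\|/\rho^2\le\|X\|^2/\tau+\|X\|^4/\tau^2,
\]
which gives the bound on $B$.

The two means of $Y$ differ by $\delta(X-L_0+L_1)$, whose squared Frobenius norm is $\delta^2\tau$. The Kullback--Leibler divergence is therefore $1/2$, and Pinsker's inequality bounds the total variation distance by $1/2$. The events $|\hb|<\delta/2$ and $|\hb-\delta|<\delta/2$ are disjoint, so the two error probabilities sum to at least $1/2$. If $\rank X\le2r$, then $X=L_0-L_1$, and the two laws coincide for every $\delta$ and $\Sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}
Assume $\htau>0$. The function $\mu$ is continuous, and $\mu(b+xv,v)=\mu(b,v)-x$. Let $\mu_*=\max_v|\mu(\beta,v)|$. Taking $v=(b-\beta)/\|b-\beta\|_2$ gives
\[
\|b-\beta\|_2\le|\mu(b,v)|+\mu_* .
\]
Hence the criterion is coercive and a minimizer exists. The criterion at the minimizer is at most $\mu_*$, so $\|\hb-\beta\|_2\le2\mu_*$.

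Let $c_j(v)$ be the coefficients in \eqref{eq:Q} with $X_v$ in place of $X$. Each is a homogeneous polynomial in $v$ of degree $2k-j$. Such polynomials form a space of dimension at most $D=(2k+1)^{d-1}$ that is invariant under orthogonal maps. Its reproducing kernel for the uniform distribution on the sphere has constant diagonal equal to the dimension, so the kernel is bounded by $D$. It follows that $\max_v|c_j(v)|\le D\int|c_j(v)|\,dv$.

Lemma~\ref{lem:coef} therefore holds for $\max_v|c_j(v)|$ with an extra factor $D$. The proof of Theorem~\ref{thm:main} then bounds $\mu_*$, with $\alpha/D$ in place of $\alpha$. \qed

\section{Proofs for Inference}

We use two published results.
\begin{enumerate}
\item[(a)] For integers $\ell\le s$, every matrix $\Xi$ with at least $s$ rows has $s$ rows with the following property. The squared distances of all rows to their span sum to at most $\frac{s+1}{s+1-\ell}\,\En_\ell(\Xi)$ (Guruswami and Sinop, 2012).
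\item[(b)] For independent $Z_i\ge0$ and $x>0$, we have $\Pb(\sum Z_i\le\sum\Ex Z_i-x)\le\exp\{-x^2/(2\sum\Ex Z_i^2)\}$ (Maurer, 2003).
\end{enumerate}

\begin{lemma}[Sample tails]\label{lem:tail}
Let $\Xi$ have $n\ge2$ independent mean-zero rows $\xi_i$ with covariances at most $\Sigma$. Suppose they satisfy parts (i) and (ii) of Assumption~\ref{a:reg}. For $\ell\ge1$, with probability at least $1-n^{2\ell}\exp\{-n/(32h^2\kappa)\}$,
\[
\sigma_{2\ell}(\Sigma)\le8h\,\En_\ell(\Xi)/n .
\]
\end{lemma}

\begin{proof}
If $n<4\ell h$, the stated probability is negative. We may therefore assume $n\ge4\ell h$, and also $\sigma_{2\ell}(\Sigma)>0$. Fix a set $S$ of $2\ell$ rows and condition on them. Let $Q$ project onto the orthogonal complement of their span. Put $Z_i=\|Q\xi_i\|^2$ and $\theta=\tr(Q\Sigma)\ge\sigma_{2\ell}(\Sigma)$. Then
\[
\sum_{i\notin S}\Ex Z_i\ge\frac{n\theta}{h}-2\ell\theta\ge\frac{n\theta}{2h}.
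\]
Expanding $Z_i$ in an orthonormal basis and using Minkowski's inequality gives $\Ex Z_i^2\le\kappa\theta^2$. By (b), $\sum_{i\notin S}Z_i\ge n\theta/(4h)$ except with probability $\exp\{-n/(32h^2\kappa)\}$.

Take a union bound over $S$. By (a) with $s=2\ell$, some $S$ has $\sum_{i\notin S}Z_i\le2\En_\ell(\Xi)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ci}}

(i) [Coverage] Take $m=6r$, and let $\rho^2$ and $\tau$ exceed the right sides of \eqref{eq:scales} by one. By Theorem~\ref{thm:main} and \eqref{eq:BL}, with probability at least $1-\alpha$,
\begin{equation}\label{eq:cov}
|\hb-\beta|\le4k\,(\Lambda^{216r}/\alpha)^{2/k}\rho\,\tau/\htau^2 .
\end{equation}
The rows of $(R-M)F'$ satisfy the conditions of Lemma~\ref{lem:tail} with $F\Sigma F'$ in place of $\Sigma$. Taking $\ell=3r$ gives
\[
\En_{6r}(F\Sigma^{1/2})\le\frac{8h}{n}\,\En_{3r}\big((R-M)F'\big)\le\frac{8h}{n}\,\En_{2r}(RF').
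\]
Under either unit source, $RF'$ is $UX'$ or its transpose. Hence $\rho\le\hrho(\beta)$.

Under the outcome source, $\tau\le1+\En_{2r}(X)$. Under the assignment source, a second application of Lemma~\ref{lem:tail} gives
\[
n\,\En_{6r}(\Sigma^{1/2})\le8h\,\En_{3r}(X-M)\le8h\,\En_{2r}(X).
\]
In both cases $\tau\le1+8h\En_{2r}(X)$. Substituting into \eqref{eq:cov} yields $|\hb-\beta|\le w\hrho(\beta)$. A union bound over the three events finishes the proof.

\smallskip
(ii) [Length] Define
\[
\bar\rho^{\,2}=1+8h\{\En_r(UX')/N+\En_r(X'U)/T\}.
\]
We have $(Y-bX)X'=UX'+(\beta-b)XX'$ and $\En_r(XX')^{1/2}\le\En_r(X)$, and likewise for the transposed product. The triangle inequality for $\En^{1/2}$ therefore gives $\hrho(b)\le\bar\rho+\zeta|b-\beta|$.

If $\beta\in\mathcal C_0$, then $|\hb-\beta|\le w\bar\rho$. If also $w\zeta\le1/2$, every $b\in\mathcal C_0$ satisfies
\[
|b-\hb|\le w\bar\rho+\tfrac12|b-\hb|+\tfrac12|\hb-\beta| .
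\]
Thus $|b-\hb|\le3w\bar\rho$. Finally, since $M$ has rank at most $r$ and the rows of $R$ are independent,
\begin{align*}
\Ex\,\En_r(RF')&\le\Ex\|(R-M)F'\|_F^2\le n\tr(F\Sigma F'),\\
\Ex\,\En_r(F'R)&\le\Ex\|F'(R-M)\|_F^2\le\|F\|_F^2\tr\Sigma .
\end{align*}
These give the bound on $\Ex\bar\rho^{\,2}$. \qed

\subsection{Proofs for Remarks~\ref{rem:approx} and~\ref{rem:two}}

For Remark~\ref{rem:approx}, treat the first $r$ terms of $M$ by \eqref{eq:swap}. For each remaining term with $s_a>0$, put $\epsilon_a=s_a/\nu$ and use
\[
(f_0+f_1'u)^2\le(1+\epsilon_a)\,\Ex(f_0+f_1'g/\sqrt{\epsilon_a})^2,\qquad\|u\|\le1 .
\]
This replacement adds $\nu s_av_av_a'$ to the row covariance. The total extra cost is $\prod_a(1+\epsilon_a)\le e$. The same decomposition serves for any subset of the rows. Since $\nu\ge s_a$ for $a>r$, the rows of $R$ still have second moment matrices at most the modified $\tS$. The bound in Lemma~\ref{lem:coef} thus holds with an extra factor $\sqrt e$, which \eqref{eq:slack} absorbs. The added covariance contributes at most $\nu^2\|F\|^2$ to $\rho^2$.

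For Remark~\ref{rem:two}, each row of $\Xi$ enters $R$ through a rank-one term, so every minor of $R$ is affine in that row. Hence $\Ex\det R_{IJ}=\det M_{IJ}$. In the proof of Lemma~\ref{lem:gauss}, replace the rows of $\Xi$ by $\mathcal N(0,\Sigma)$ vectors. Then add $(I-AA')^{1/2}G_0$, where $G_0$ has independent $\mathcal N(0,\Sigma)$ rows. This is a sum of independent mean-zero rank-one terms, so adding it cannot decrease $\Ex f^2$. The result has the law of $G$. Lemma~\ref{lem:gauss}, and with it part (i) of the proof of Lemma~\ref{lem:coef}, therefore holds unchanged. \qed

\end{document}
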